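\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathrsfs,hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Tsch}{\operatorname{Tsch}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\defi}[1]{\textsf{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\title{Stability of Tschirnhausen Bundles with Prescribed Ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix any degree and any list of ramification profiles with even total ramification. We show that a general pointed complex curve of genus at least \(2\) has a cover with these profiles whose Tschirnhausen bundle is stable. In genus \(1\) we obtain semistability when one profile is simple. For simple branching, we also treat arbitrary base curves and small characteristic.
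\end{abstract}

\maketitle

\section{Introduction}

Let \(\alpha\colon X\to Y\) be a separable cover of degree \(r\geq 2\) between smooth, connected, projective curves of genera \(g\) and \(h\). Its \defi{Tschirnhausen bundle}
\[\Tsch(\alpha)=(\alpha_*\O_X/\O_Y)^\vee\]
has rank \(r-1\), and its degree \(g-1-r(h-1)\) is half the degree of the ramification divisor. The cover is \defi{primitive} if it does not factor through a nontrivial \'etale cover of \(Y\).

Coskun, Larson and Vogt \cite{clv} proved that, in characteristic zero or greater than \(r\), the Tschirnhausen bundle of a general primitive cover is semistable for \(h=1\) and stable for \(h\geq 2\). A general cover is simply branched, so their theorem says nothing about covers with any other ramification. Moreover, for \(h\geq 2\) their proof degenerates \(Y\), and so applies to a general base curve. This leaves the following question.

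\begin{ques}
For which ramification, and over which base curves, is there a cover with (semi)stable Tschirnhausen bundle?
\end{ques}

\subsection*{Prescribed ramification}
A \defi{ramification datum} is a list \(\lambda=(\lambda_1,\dots,\lambda_m)\) of partitions of \(r\) such that \(\sum_i(r-\ell(\lambda_i))\) is even, where \(\ell\) counts parts. The parity condition is forced by the Riemann--Hurwitz formula. The profile \((2,1,\dots,1)\) is called \defi{simple}. A cover of \((Y;y_1,\dots,y_m)\) has \defi{type} \(\lambda\) if it has profile \(\lambda_i\) over \(y_i\) and is unramified elsewhere. Over \(\cc\), the covers of type \(\lambda\) with monodromy group \(\fS_r\) form a Hurwitz stack \(\sH_{h,\lambda}\), which is \'etale over \(\mathscr{M}_{h,m}\). Our main theorem says that, for \(h\geq 2\), no ramification datum obstructs stability.

\begin{thm}\label{thm:main}
Let \(\lambda\) be any ramification datum of any degree \(r\), and let \((Y;y_1,\dots,y_m)\) be a general pointed complex curve of genus \(h\).
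\begin{enumerate}
\item If \(h=1\) and some \(\lambda_i\) is simple, there is a cover \(\alpha\) of type \(\lambda\) with monodromy \(\fS_r\) such that \(\Tsch(\alpha)\) is semistable.
\item If \(h\geq 2\), there is a cover \(\alpha\) of type \(\lambda\) with monodromy \(\fS_r\) such that \(\Tsch(\alpha)\) is stable.
\end{enumerate}
\end{thm}

Since (semi)stability is open, it then holds for the general member of a component of \(\sH_{h,\lambda}\). When all profiles are simple, \(\sH_{h,\lambda}\) is irreducible \cite{gk}, and we recover the theorem of \cite{clv} over \(\cc\). At the other extreme, part (2) allows a single branch point, in which case \((Y;y_1)\) has only finitely many covers of degree \(r\).

\begin{rem}
One cannot replace ``a component'' by ``every component'' for all \(h\geq 1\) and all \(\lambda\).

\begin{prop}\label{prop:unstable}
Let \(r\geq 8\) be even, and let \(\lambda\) consist of the single profile \((r-1,1)\). Then \(\sH_{1,\lambda}\) has a component on which \(\Tsch(\alpha)\) is never semistable.
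\end{prop}

The introduction of \cite{clv} lists as open the semistability of the bundle attached to an irreducible representation of a finite group \(G\) and a general \(G\)-cover of a curve of small genus. Proposition~\ref{prop:unstable} shows that this can fail in genus \(1\).
\end{rem}

\subsection*{Arbitrary base curves}
For simple branching, a different argument applies to a fixed curve \(Y\), and in any characteristic.

\begin{thm}\label{thm:fixed}
Let \(Y\) be any smooth, connected, projective curve of genus \(h\geq 1\) over an algebraically closed field of characteristic \(p\geq 0\). Let \(r\geq 2\) and \(g>r(h-1)+1\). If \(p\) divides \(r-1\), assume that \(Y\) has positive \(p\)-rank. Then there is a primitive cover \(\alpha\colon X\to Y\) of degree \(r\) and genus \(g\), with simple profile over each branch point, such that \(\Tsch(\alpha)\) is semistable if \(h=1\) and stable if \(h\geq 2\).
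\end{thm}

If \(p=0\) or \(p>r\), the primitive simply branched covers of \(Y\) form an irreducible family \cite[\S2.2]{clv}, so the theorem of \cite{clv} holds over every \(Y\). A general curve is ordinary, so for general \(Y\) Theorem~\ref{thm:fixed} places no condition on the characteristic. The two methods combine as follows.

\begin{cor}\label{cor:fixed}
Let \(Y\) be any smooth, connected, projective complex curve of genus \(h\geq 1\), and let \(\lambda\) contain at least \(4(r-1)\) simple profiles. Then \(Y\) has a cover of type \(\lambda\) with monodromy \(\fS_r\) whose Tschirnhausen bundle is semistable if \(h=1\) and stable if \(h\geq 2\).
\end{cor}

The covers of \(Y\) of such a type with monodromy \(\fS_r\) form an irreducible family if at most one profile is not simple \cite{kanev}. They also do so if \(r\geq 4\) and the number of simple profiles exceeds a constant depending only on \(r\) \cite[Theorem 3]{kk}. In these cases the corollary applies to the general cover.

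\begin{rem}
On \(\pp^1\) the substitute for stability is being \defi{balanced}, meaning that the degrees of the summands differ by at most one. The next statement extends a theorem of Ballico \cite{ballico} on simply branched covers, and it holds in every component.

\begin{prop}\label{prop:genus0}
Let \(\alpha\colon X\to\pp^1_\cc\) have monodromy \(\fS_r\) and at least one simple branch point. If this point is moved to a general nearby position while the others stay fixed, then \(\Tsch(\alpha)\) becomes balanced.
\end{prop}
\end{rem}

\begin{rem}
We do not decide whether, for \(h\geq 2\), stability holds generically on every component of every \(\sH_{h,\lambda}\). Nor do we decide whether the simple profile in Theorem~\ref{thm:main}(1), or the \(p\)-rank condition in Theorem~\ref{thm:fixed}, can be dropped.
\end{rem}

\subsection*{Strategy}
We degenerate \(Y\) so that all branch points lie on one rational component, with long cycles as monodromy at two of its nodes. In \S\ref{sec:rational} we move one further point, whose monodromy is a transposition. This makes the bundle on that component parabolically semistable for equally spaced weights, whatever the remaining ramification. These weights are not the ones given by the monodromy, but in \S\ref{sec:admissible} we show that any weights in the same order can be used at a node. For \(h=1\), the moving point is the simple branch point. For \(h\geq 2\) it is a third node, which is why no hypothesis on \(\lambda\) is needed. Theorem~\ref{thm:fixed} and Corollary~\ref{cor:fixed} are proved in \S\ref{sec:fixed}, and Proposition~\ref{prop:unstable} in \S\ref{sec:unstable}.

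\subsection*{History and related work}
Before \cite{clv}, Deopurkar and Patel \cite[Theorem 1.5]{dp} proved stability for general covers of a fixed curve of genus \(h\geq 2\) when \(g\gg 0\). See \cite{survey} for a recent survey.

For prescribed ramification, the closest result is that of Landesman and Litt \cite[Example 1.3.8]{ll}. They prove generic semistability on every component of \(\sH_{h,\lambda}\) when \(r-1<2\sqrt{h+1}\). Theorem~\ref{thm:main}(2) concerns one component, but it gives stability and has no bound on \(r\).

Several of our tools have precedents. Improving a bundle by isomonodromic deformation is the method of \cite{heu,ll}. The weights of \S\ref{sec:prelim} are parabolic structures in the sense of \cite{ms}, and Proposition~\ref{prop:glue} is a weighted version of the criterion for reducible curves used in \cite[\S5]{clv}. The nodal cover in \S\ref{sec:fixed} combines the gluing of copies of \(Y\) in \cite{dp} with the use of cyclic \'etale covers in \cite{clv}.

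\section{Preliminaries}\label{sec:prelim}

Except in \S\ref{subsec:fixed}, the ground field is \(\cc\) or an algebraically closed extension of it. Put \(G=\fS_r\) and \(n=r-1\), and let \(V\) be the standard \(n\)-dimensional representation of \(G\).

\subsection{Exponents}
Covers \(\alpha\colon X\to C\) of degree \(r\) of a smooth curve \(C\) correspond to \(G\)-covers \(\pi\colon W\to C\), via \(X=W/\fS_{r-1}\). We allow \(X\) and \(W\) to be disconnected; \(W\) is connected exactly when the monodromy group is \(G\). Throughout,
\[E=(\pi_*\O_W\otimes V)^G\simeq\Tsch(\alpha)^\vee.\]
A rational section \(u\) of \(E\) is an equivariant rational function \(W\dashrightarrow V\). For \(y\in C\), let \(\ord_y u\) be its order of vanishing at a point above \(y\), divided by the ramification index \(e\) of that point.

Subbundles \(F\subseteq E\) of rank \(k\) correspond to \(G\)-invariant subbundles \(\widetilde F\subseteq V\otimes\O_W\) of rank \(k\). Choose a point above \(y\), and a coordinate \(\zeta\) there on which a generator of the stabilizer acts by \(\exp(2\pi i/e)\). Write the eigenvalues of this generator on the fiber of \(\widetilde F\) as \(\exp(2\pi i b_{y,j})\), with \(0\leq b_{y,j}<1\). We call \(b_{y,1},\dots,b_{y,k}\) the \defi{exponents} of \(F\) at \(y\). They form a sub-multiset of the exponents of \(E\).

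If \(s_1,\dots,s_k\) is a local frame of \(\widetilde F\) consisting of eigenvectors, then the sections \(u_j=\zeta^{eb_{y,j}}s_j\) form a local frame of \(F\). Hence
\begin{equation}\label{eq:local}
\ord_y\Big(\sum_j f_ju_j\Big)=\min_j\,(\ord_y f_j+b_{y,j})
\qquad\text{and}\qquad
\frac{\deg\widetilde F}{|G|}=\deg F+\sum_{y,j}b_{y,j}.
\end{equation}

\subsection{Weights}
Let \(A_y\subset\mathbb{Q}\) be the set of integer translates of the exponents of \(E\) at \(y\). A \defi{weight} at \(y\) is a nondecreasing function \(w_y\colon A_y\to\mathbb{R}\) with \(w_y(a+1)=w_y(a)+1\). We use three kinds.
\begin{itemize}
\item The \defi{ordinary} weight is \(a\mapsto\lfloor a\rfloor\).
\item The \defi{natural} weight is \(a\mapsto a\).
\item If \(E\) has \(n\) distinct exponents at \(y\), a \defi{uniform} weight is one that increases by \(1/n\) from each element of \(A_y\) to the next.
\end{itemize}
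Both \(r\)-cycles and \((r-1)\)-cycles have \(n\) distinct eigenvalues on \(V\). The \defi{opposite} of a weight \(w\) on \(A\) is the weight \(w^*(a)=-w(-a)\) on \(-A\). Opposites of natural weights are natural, and opposites of uniform weights are uniform.

Suppose that weights are specified at finitely many points, and give all other points the ordinary weight. Define
\begin{equation}\label{eq:degw}
\deg_wF=\deg F+\sum_{y,j}w_y(b_{y,j})=\frac{\deg\widetilde F}{|G|}+\sum_{y,j}\big(w_y(b_{y,j})-b_{y,j}\big),
\end{equation}
\[\delta_w(F)=\deg_wF-\frac{\rk F}{n}\deg_wE.\]
We call \(E\) \defi{\(w\)-semistable} if \(\delta_w(F)\leq 0\) for every subbundle with \(0<\rk F<n\), and \defi{\(w\)-stable} if these inequalities are strict. If all weights are ordinary, these are the usual notions.

Weighted degrees are averages of ordinary degrees. For \(a\in A_y\) with predecessor \(a^-\), put \(\nu_y(a)=w_y(a)-w_y(a^-)\geq 0\). Let \(P\) be any set of representatives of \(A_y/\zz\). Then \(\sum_{a\in P}\nu_y(a)=1\), and
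\begin{equation}\label{eq:average}
w_y(b)+\sum_{a\in P}\nu_y(a)\lceil a-b\rceil\quad\text{is independent of } b\in A_y.
\end{equation}
Indeed, passing from \(b^-\) to \(b\) lowers \(\lceil a-b\rceil\) by one if \(a\equiv b \bmod\zz\), and leaves it unchanged otherwise.

When \(C=\pp^1\), let \(F(a,a')\) denote the sheaf of rational sections of \(F\) that are regular away from \(0\) and \(\infty\) and satisfy \(\ord_0\geq a\) and \(\ord_\infty\geq a'\). By \eqref{eq:local},
\begin{equation}\label{eq:lattice}
\deg F(a,a')=\deg F-\sum_j\lceil a-b_{0,j}\rceil-\sum_j\lceil a'-b_{\infty,j}\rceil.
\end{equation}

\begin{lem}\label{lem:bubble}
Let \(W\to\pp^1\) be a \(G\)-cover unbranched outside \(\{0,\infty\}\), and put opposite weights at \(0\) and \(\infty\). Then \(E\) is \(w\)-semistable.
\end{lem}

\begin{proof}
The monodromy is cyclic. Diagonalizing it gives \(E=L_1\oplus\dots\oplus L_n\), where \(\deg\widetilde L_i=0\) and the exponents of \(L_i\) at \(0\) and \(\infty\) are negatives of each other modulo \(\zz\). By \eqref{eq:degw}, \(\deg_wL_i=0\).

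Let \(F\subset E\) have rank \(k\). Choose a sum \(L\) of \(k\) of the \(L_i\) such that the projection \(F\to L\) is generically an isomorphism. The projection does not decrease orders, so it embeds \(F(a,a')\) in \(L(a,a')\). Thus \(\deg F(a,a')\leq\deg L(a,a')\). Multiply by \(\nu_0(a)\nu_\infty(a')\) and sum over representatives \(a,a'\). By \eqref{eq:average} and \eqref{eq:lattice}, we get \(\deg_wF\leq\deg_wL=0\).
\end{proof}

\subsection{Products of cycles}
We use the classical fact that every even permutation in \(\fS_r\) is a product of two \(r\)-cycles \cite{bertram}.

\begin{lem}\label{lem:cycles}
For every \(\sigma\in\fS_r\) there is a relation \(c_0\sigma\tau c_\infty=1\) in which \(\tau\) is a transposition, \(\langle\tau,c_\infty\rangle=\fS_r\), and \(c_0\) is an \(r\)-cycle, while \(c_\infty\) is an \((r-1)\)-cycle if \(\sigma\) is even and an \(r\)-cycle if \(\sigma\) is odd.
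\end{lem}

\begin{proof}
If \(\sigma\) is even, write \(\sigma=cc'\) with \(r\)-cycles \(c,c'\), and let \(\tau=(1\ \,c'(1))\). If \(\sigma\) is odd, relabel so that \(j=\sigma(r)\neq r\). Then \((j\ r)\sigma\) is an even element of \(\fS_{r-1}\), hence a product \(c''c'\) of two \((r-1)\)-cycles in \(\fS_{r-1}\). So \(\sigma=cc'\) with \(c=(j\ r)c''\) an \(r\)-cycle, and we let \(\tau=(1\ r)\). In both cases \(c'\) and \(\tau\) generate \(\fS_r\), and we take \(c_0=c^{-1}\) and \(c_\infty=(c'\tau)^{-1}\).
\end{proof}

\section{Covers of rational curves}\label{sec:rational}

Let \(W\to\pp^1\) be a connected \(G\)-cover unbranched outside \(S\sqcup\{t_0\}\). We assume that \(S\) is finite and contains \(0\) and \(\infty\), and that the monodromy at \(t_0\) is a transposition. Moving \(t_0\) in a small disc \(U\) disjoint from \(S\) gives a family of covers \(W_t\), for \(t\in U\). We say that \(t\) is \defi{general} if it avoids a closed discrete subset of \(U\).

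Choose a basis \(v_1,\dots,v_n\) of \(V\) such that the transposition negates \(v_1\) and fixes the other \(v_j\). Fix real numbers \(c_y\) for \(y\in S\), and fix \(\beta\in\{\frac12,-\frac12\}\). Let \(N_t\) be the bundle of equivariant functions \(W_t\dashrightarrow V\) that are regular away from \(S\cup\{t\}\), have \(\ord_y\geq c_y\) for \(y\in S\), and near \(z=t\) have the form
\begin{equation}\label{eq:frame}
u=u_1\cdot(z-t)^\beta v_1+u_2v_2+\dots+u_nv_n
\end{equation}
with the \(u_j\) holomorphic in \(z\). Near \(t\), this is the bundle \(E\) if \(\beta=\frac12\). If \(\beta=-\frac12\), it is given by the condition \(\ord_t\geq-\frac12\).

\begin{lem}\label{lem:move}
For general \(t\), either \(H^0(N_t)=0\) or \(H^1(N_t)=0\).
\end{lem}

\begin{proof}
The \(N_t\) form a holomorphic vector bundle \(\mathcal N\) on \(\pp^1\times U\). If the lemma fails, then by semicontinuity both groups are nonzero for all \(t\). Replace \(U\) by a smaller disc on which their dimensions are constant. By Grauert's theorem and Serre duality, both \(\mathcal N\) and \(\mathcal N^\vee\otimes K_{\pp^1}\) have nonzero global sections.

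Away from the branch points, a section \(u\) of \(\mathcal N\) is a multivalued \(V\)-valued function of \((z,t)\) with constant monodromy, so we may form \(\partial_tu\) at fixed \(z\). Near each point of \(S\), the bundle \(\mathcal N\) has a frame independent of \(t\). Hence \(\partial_tu\) is a holomorphic section away from the diagonal \(z=t\). In the frame \eqref{eq:frame}, its first coefficient is
\begin{equation}\label{eq:derivative}
\partial_tu_1-\frac{\beta u_1}{z-t},
\end{equation}
and its other coefficients are holomorphic.

Let \(\omega\) be a section of \(\mathcal N^\vee\otimes K_{\pp^1}\), with first coefficient \(\omega_1\,dz\) in the dual frame. For each \(t\), the one-form \(\langle\partial_tu,\omega\rangle\) on \(\pp^1\) is holomorphic away from \(z=t\). Its residue there must vanish, which gives
\[u_1(t,t)\,\omega_1(t,t)=0.\]
Holomorphic functions on \(U\) form a domain. So either \(u_1\) vanishes on the diagonal for every \(u\), or \(\omega_1\) does for every \(\omega\).

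Consider the first case. By \eqref{eq:derivative}, \(\partial_t\) preserves \(H^0(\mathcal N)\). If \(u_1\) vanishes to exact order \(j\geq 1\) along the diagonal, then \eqref{eq:derivative} vanishes to exact order \(j-1\), because \(j+\beta\neq 0\). There can therefore be no smallest such \(j\), and \(u_1=0\) identically for every \(u\).

Now choose \(u\) and \(t\) such that \(u\colon W_t\dashrightarrow V\) is nonzero. Its values lie in the hyperplane \(\langle v_2,\dots,v_n\rangle\) on an open set, and hence everywhere, since \(W_t\) is connected. By equivariance, they span a proper nonzero subrepresentation of \(V\). This is a contradiction. The second case is identical, with \(\omega/dz\), \(V^\vee\) and \(-\beta\) in place of \(u\), \(V\) and \(\beta\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:genus0}]
By Lemma~\ref{lem:move}, for all but countably many \(t\), no twist \(E\otimes\O_{\pp^1}(j\cdot\infty)\) has both \(H^0\) and \(H^1\) nonzero. Such an \(E\) is balanced, and being balanced is an open condition.
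\end{proof}

\begin{prop}\label{prop:rational}
Suppose that \(E\) has \(n\) distinct exponents at each of \(0\) and \(\infty\). Put uniform weights at these two points, and ordinary weights at the other points of \(S\). For general \(t\), the bundle \(E\) of the cover \(W_t\) is
\begin{enumerate}
\item \(w\)-semistable if the weight at \(t\) is ordinary;
\item \(w\)-stable if the weight at \(t\) is natural.
\end{enumerate}
\end{prop}

\begin{proof}
List \(A_0=\{a_i\}_{i\in\zz}\) and \(A_\infty=\{a'_j\}_{j\in\zz}\) in increasing order, with \(a_0\) and \(a'_0\) the least nonnegative elements. Since the exponents are distinct,
\[\chi\big(E(a_i,a'_j)\big)=M-i-j,\qquad\text{where } M=\chi(E).\]
Lemma~\ref{lem:move} with \(\beta=\frac12\) gives \(H^0(E(a_i,a'_{M-i}))=0\) for \(0\leq i<n\) and general \(t\). Thus every subbundle \(F\subseteq E\) satisfies
\[\frac1n\sum_{i=0}^{n-1}\chi\big(F(a_i,a'_{M-i})\big)\leq 0,\]
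with equality for \(F=E\). The \(a_i\) in this sum represent \(A_0/\zz\), the \(a'_{M-i}\) represent \(A_\infty/\zz\), and \(\nu_0=\nu_\infty=1/n\). By \eqref{eq:average} and \eqref{eq:lattice}, the left side equals \(\deg_wF+\kappa\rk F\), where the weight at \(t\) is ordinary and \(\kappa\) does not depend on \(F\). This proves (1).

For (2), let \(F\) have rank \(k\) with \(0<k<n\), and let \(\delta\) be the value of \(\delta_w(F)\) for the weights in (1). Let \(\epsilon\in\{0,1\}\) be the multiplicity of \(\frac12\) among the exponents of \(F\) at \(t\). Relaxing the condition at \(t\) to \(\ord_t\geq-\frac12\) raises \(\deg F\) by \(\epsilon\) and \(\deg E\) by \(1\). Running the argument above with both \(\beta=\frac12\) and \(\beta=-\frac12\) therefore gives
\[\delta\leq 0\qquad\text{and}\qquad\delta+\epsilon-\frac kn\leq 0.\]
The two left sides differ, since \(k/n\) is not an integer. So their average \(\delta+\frac12(\epsilon-\frac kn)\) is strictly negative. This average is \(\delta_w(F)\) for the natural weight at \(t\).
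\end{proof}

\section{Admissible covers and the main theorem}\label{sec:admissible}

An \defi{admissible \(G\)-cover} of a pointed nodal curve is obtained by equivariantly gluing \(G\)-covers of the components of the normalization, branched only at markings and nodes. At each node upstairs, the stabilizer must act on the two branches by inverse characters. In particular, the sets \(A_y\) at the two branches of a node are negatives of each other. For \(G=\fS_r\), such a gluing exists whenever the local monodromies at the two branches of each node have the same cycle type.

The stack of admissible \(G\)-covers is flat and quasi-finite over \(\overline{\mathscr M}_{h,m}\) \cite[\S\S3--4]{acv}. Hence, after a finite base change, an admissible cover of a stable pointed curve extends over any given one-parameter smoothing of that curve.

\subsection{Weights and admissible covers}

\begin{prop}\label{prop:glue}
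Let \(\mathcal W\to\mathcal Y\) be an admissible \(G\)-cover of a stable pointed curve over \(\cc[[s]]\), with smooth generic fiber and special fiber \(Y_0\). On the normalization of \(Y_0\), put ordinary weights at the markings, and opposite weights at the two branches of each node.

If \(E\) is \(w\)-semistable on every component, then the Tschirnhausen bundle of the geometric generic fiber is semistable. If in addition \(E\) is \(w\)-stable on some component, then that bundle is stable.
\end{prop}

\begin{proof}
Let \(F\subset E\) be a subbundle of rank \(k\), with \(0<k<n\), on the geometric generic fiber. After a finite base change, \(\widetilde F\) defines an equivariant map from the generic fiber of \(\mathcal W\) to \(\Gr(k,V)\).

The stack of twisted stable maps of fixed degree to \([\Gr(k,V)/G]\) is proper \cite[Theorem 1.4.1]{av}. So after a further base change there is an admissible \(G\)-cover \(\mathcal W'\to\mathcal Y'\) of a pointed nodal curve, with the same generic fiber, on which \(\widetilde F\) extends to an invariant subbundle of \(V\otimes\O_{\mathcal W'}\). The stabilization \(\mathcal Y'\to\mathcal Y\) contracts trees of rational curves in the special fiber \(Y_0'\). Over the other components the two covers agree, since near the generic point of such a component both are obtained by normalizing in the generic fiber.

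Each maximal contracted tree maps to an unmarked smooth point, a marking, or a node of \(Y_0\). In the second case it contains a unique chain from its point of attachment to the marking. In the third case it contains a unique chain between its two points of attachment. Outside these chains, the contracted locus consists of unmarked trees attached at a single point. A cover of \(\pp^1\) cannot have exactly one branch point, so by induction from the leaves the cover is trivial over those trees. Consequently, each component of a chain is branched at most at its two ends.

We now put weights on \(Y_0'\), keeping the given ones on the components coming from \(Y_0\). Traverse each chain starting from such a component, and let \(w\) be the weight at the starting point. Give every component of the chain the weight \(w^*\) at its near end and \(w\) at its far end. All remaining points are unbranched and receive the ordinary weight. The markings still have ordinary weights, and the two branches of every node have opposite weights. By Lemma~\ref{lem:bubble}, \(E\) is \(w\)-semistable on each contracted component.

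On each component \(R\) of the normalization of \(Y_0'\), the restriction of \(\widetilde F\) defines a subbundle \(F_R\) of rank \(k\). Consider the second formula in \eqref{eq:degw}. Both \(\deg\widetilde F\) and the exponents at the markings are constant in the family. At a node, the exponents of \(\widetilde F\) on the two branches are negatives of each other modulo \(\zz\). The function \(w(b)-b\) depends only on \(b \bmod\zz\), and
\[w^*(-b)-(-b)=-(w(b)-b),\]
so the contributions of the two branches cancel. Hence \(\deg F=\sum_R\deg_wF_R\). The same holds for \(E\), and so
\[\deg F-\frac kn\deg E=\sum_R\delta_w(F_R).\]
Every term on the right is at most zero, and a \(w\)-stable component contributes a negative term. Finally, (semi)stability is preserved by duality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
(Semi)stability is open, and \(\sH_{h,\lambda}\) is \'etale over the irreducible stack \(\mathscr M_{h,m}\). It therefore suffices to find one connected admissible \(G\)-cover, with profiles \(\lambda\) at the markings, to which Proposition~\ref{prop:glue} applies. Choose permutations \(\sigma_i\) of cycle type \(\lambda_i\).

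For part (1), suppose that \(\lambda_m\) is simple. Then \(\sigma=\sigma_1\cdots\sigma_{m-1}\) is odd. By Lemma~\ref{lem:cycles} and the Riemann existence theorem, there is a connected \(G\)-cover of \(\pp^1\) with \(r\)-cycles at \(0\) and \(\infty\), profile \(\lambda_i\) at a point \(y_i\) for \(i<m\), and a transposition at a point \(t\). Move \(t\) to a general position, set \(y_m=t\), and glue \(0\) to \(\infty\). This gives an admissible cover of a stable pointed curve of genus \(1\). Put a uniform weight at \(0\) and its opposite at \(\infty\). By Proposition~\ref{prop:rational}(1), \(E\) is \(w\)-semistable, and Proposition~\ref{prop:glue} gives part (1).

For part (2), the product \(\sigma=\sigma_1\cdots\sigma_m\) is even. Lemma~\ref{lem:cycles} gives a connected \(G\)-cover of \(Y_1=\pp^1\) with profile \(\lambda_i\) at a point \(y_i\) for each \(i\), and with three further special points:
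\[\text{an \(r\)-cycle at } 0,\qquad\text{an \((r-1)\)-cycle at }\infty,\qquad\text{a transposition at } t_1.\]
Applied to \(\sigma=1\), the same lemma gives a connected \(G\)-cover of \(Y_2=\pp^1\) with these three cycle types at \(0,\infty,t_2\) and no other branching. Move \(t_1\) and \(t_2\) to general positions.

Glue \(Y_1\) to \(Y_2\) along the three pairs of corresponding points, obtaining a stable pointed curve of genus \(2\). If \(h>2\), also attach a smooth curve of genus \(h-2\), carrying the trivial \(G\)-cover, at an unmarked smooth point. The covers glue to a connected admissible \(G\)-cover of a stable \(m\)-pointed curve of genus \(h\), with profiles \(\lambda\) at the markings.

Put opposite uniform weights at each of the nodes \(0\) and \(\infty\), and natural weights at the other nodes. By Proposition~\ref{prop:rational}(2), \(E\) is \(w\)-stable on \(Y_1\) and \(Y_2\). On the component of genus \(h-2\) it is trivial, hence semistable. Proposition~\ref{prop:glue} gives part (2). \qed

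\section{Covers of a fixed curve}\label{sec:fixed}

\subsection{Proof of Theorem~\ref{thm:fixed}}\label{subsec:fixed}
Write \(k\) for the ground field, and put \(d=g-1-r(h-1)\geq 1\). By hypothesis, \(Y\) has a connected cyclic \'etale cover \(\phi\colon Z\to Y\) of degree \(r-1\). Let \(\Gamma\) be its Galois group, and let \(D=q_1+\dots+q_d\) be a general effective divisor on \(Z\). Form the nodal curve \(X_0=Y\cup Z\) by gluing \(q_i\) to \(\phi(q_i)\), and let \(\alpha_0\colon X_0\to Y\) be the resulting cover of degree \(r\).

The functions vanishing on the component \(Y\) form a complement to \(\O_Y\) in \(\alpha_{0*}\O_{X_0}\). Hence
\[\Tsch(\alpha_0)^\vee\simeq\phi_*\O_Z(-D).\]
The stability of such a direct image follows from a standard argument (compare \cite{beauville}). Its pullback to \(Z\) is \(\bigoplus_{\gamma\in\Gamma}\O_Z(-\gamma D)\), so it is semistable.

Suppose that \(h\geq 2\) and \(\gamma\neq 1\). For general \(q,q'\in Z\) we have \(h^0(\gamma q+q')=1\), so the distinct divisors \(\gamma q+q'\) and \(\gamma q'+q\) are not linearly equivalent. Thus the class of \(\gamma q-q\) varies with \(q\), and for general \(D\) the summands \(\O_Z(-\gamma D)\) are pairwise nonisomorphic. A subbundle of \(\phi_*\O_Z(-D)\) of the same slope then pulls back to a sum of some of these summands. This sum is \(\Gamma\)-invariant, so it is zero or everything. Hence \(\Tsch(\alpha_0)\) is stable.

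It remains to smooth \(X_0\) with \(Y\) fixed. The map \(\alpha_0\) is \'etale except at the nodes, where it has the form \(x(x-z)=0\) for a coordinate \(z\) on \(Y\). Its cotangent complex is therefore perfect of amplitude \([-1,0]\) and has finite support. It follows that deformations of \(X_0\) over \(Y\) are unobstructed and can be prescribed independently at the nodes. Choose the formal deformation over \(k[[s]]\) with local equations \(x(x-z)=s\). It is algebraic by Grothendieck's existence theorem.

The generic fiber is smooth of genus \(g\). Since the points \(\phi(q_i)\) are distinct, it has simple profile over each branch point. Its Tschirnhausen bundle is (semi)stable by openness. Spreading out and specializing gives a cover \(\alpha\colon X\to Y\) over \(k\) with the same properties.

Finally, \(\Tsch(\alpha)^\vee\) is semistable of negative degree, so it has no nonzero subsheaf of degree zero. Such a subsheaf would exist if \(X\) were disconnected, or if \(\alpha\) factored through a nontrivial \'etale cover. So \(X\) is connected and \(\alpha\) is primitive. \qed

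\subsection{Proof of Corollary~\ref{cor:fixed}}
Choose permutations representing the profiles that are not simple, and let \(\sigma\) be their product. If \(\sigma\) has \(r-v\) cycles, write \(\sigma^{-1}\) as a product of \(v\) transpositions. Append \(n-v\) pairs of equal transpositions so that the transpositions generate \(\fS_r\). Then append at most \(n-1\) further pairs so that the total ramification is divisible by \(2n\).

This defines a connected \(G\)-cover of \(\pp^1\) that uses at most \(4n-2\) simple profiles. By Proposition~\ref{prop:genus0}, we may assume that its Tschirnhausen bundle is balanced. Its rank divides its degree, so it is semistable.

A positive even number of simple profiles remain. Use them for a cover of \(Y\) given by Theorem~\ref{thm:fixed}, and glue the two covers over unbranched points of \(\pp^1\) and \(Y\). The base \(Y\cup\pp^1\) is the special fiber of a blowup of the constant family with fiber \(Y\). Extend the markings to sections of this blowup, and apply Proposition~\ref{prop:glue} with ordinary weights. \qed

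\section{Unstable covers of an elliptic curve}\label{sec:unstable}

\begin{proof}[Proof of Proposition~\ref{prop:unstable}]
Let \(Y\) be any elliptic curve, and let \(Y\to\pp^1\) be the quotient by \(-1\). Put
\[x_1=(1\ 2)(3\ 4)\cdots(r-1\ \,r),\qquad x_2=(1\ 2),\qquad x_3=(2\ 3)(4\ 5)\cdots(r-2\ \,r-1).\]
Then \(x_4=(x_1x_2x_3)^{-1}\) is an \((r-1)\)-cycle. The group generated by the \(x_i\) is \(2\)-transitive and contains a transposition, so it is \(\fS_r\). Let \(R\to\pp^1\) be the degree \(r\) cover with monodromies \(x_1,\dots,x_4\) at the four branch points of \(Y\to\pp^1\). Its total ramification is \(2r-2\), so \(R\) is rational.

Let \(\alpha\colon X\to Y\) be the normalized pullback of \(R\). Its monodromy group consists of the words of even length in the \(x_i\). This group has index at most two in \(\fS_r\) and contains the odd permutation \(x_1x_3\), so it is \(\fS_r\). The only nontrivial local monodromy is the \((r-1)\)-cycle \(x_4^2\). As \(Y\) varies, these covers therefore fill out a union of components of \(\sH_{1,\lambda}\).

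The bundle \(E=\Tsch(\alpha)^\vee\) has rank \(r-1\) and degree \(-d\), where \(d=(r-2)/2\). The involution of \(X\) over \(R\) lifts \(-1\), and so acts on \(E\). Let \(t_1,\dots,t_4\in\zz\) be its traces on the fibers of \(E\) at the four fixed points of \(-1\). Since \(R\) is rational, the involution acts by \(-1\) on the \(d\)-dimensional space \(H^1(E)\subset H^1(\O_X)\). Also \(H^0(E)=0\). The holomorphic Lefschetz formula \cite{ab} gives
\[d=\tfrac12(t_1+t_2+t_3+t_4).\]

Suppose that \(E\) is semistable. Its rank and degree are coprime, so it is stable. Then \(H^0(\End E)\) and \(H^1(\End E)\) are one-dimensional, and the trace identifies them with \(H^0(\O_Y)\) and \(H^1(\O_Y)\). The involution acts on these by \(1\) and \(-1\). The Lefschetz formula for \(\End E\) gives
\[2=\tfrac12(t_1^2+t_2^2+t_3^2+t_4^2).\]
Hence \(r-2=\sum t_i\leq\sum t_i^2=4\), which contradicts \(r\geq 8\).
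\end{proof}

\begin{thebibliography}{99}

\bibitem{acv} D.~Abramovich, A.~Corti and A.~Vistoli, \emph{Twisted bundles and admissible covers}, Comm. Algebra \textbf{31} (2003), 3547--3618.

\bibitem{av} D.~Abramovich and A.~Vistoli, \emph{Compactifying the space of stable maps}, J. Amer. Math. Soc. \textbf{15} (2002), 27--75.

\bibitem{ab} M.~F.~Atiyah and R.~Bott, \emph{A Lefschetz fixed point formula for elliptic complexes II}, Ann. of Math. \textbf{88} (1968), 451--491.

\bibitem{ballico} E.~Ballico, \emph{A remark on linear series on general \(k\)-gonal curves}, Boll. Un. Mat. Ital. A (7) \textbf{3} (1989), 195--197.

\bibitem{beauville} A.~Beauville, \emph{On the stability of the direct image of a generic vector bundle}, preprint, 2000.

\bibitem{bertram} E.~Bertram, \emph{Even permutations as a product of two conjugate cycles}, J. Combin. Theory Ser. A \textbf{12} (1972), 368--380.

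\bibitem{clv} I.~Coskun, E.~Larson and I.~Vogt, \emph{Stability of Tschirnhausen bundles}, Int. Math. Res. Not. (2024); arXiv:2207.07257.

\bibitem{survey} I.~Coskun, E.~Larson and I.~Vogt, \emph{Stability of natural bundles on curves}, arXiv:2602.03944.

\bibitem{dp} A.~Deopurkar and A.~Patel, \emph{Vector bundles and finite covers}, Forum Math. Sigma \textbf{10} (2022); arXiv:1608.01711.

\bibitem{gk} D.~Gabai and W.~H.~Kazez, \emph{The classification of maps of surfaces}, Invent. Math. \textbf{90} (1987), 219--242.

\bibitem{heu} V.~Heu, \emph{Stability of rank 2 vector bundles along isomonodromic deformations}, Math. Ann. \textbf{344} (2009), 463--490.

\bibitem{kanev} V.~Kanev, \emph{Irreducibility of Hurwitz spaces}, arXiv:math/0509154.

\bibitem{kk} Vik.~S.~Kulikov and V.~M.~Kharlamov, \emph{Covering semigroups}, Izv. Math. \textbf{77} (2013); arXiv:1205.4892.

\bibitem{ll} A.~Landesman and D.~Litt, \emph{Geometric local systems on very general curves and isomonodromy}, J. Amer. Math. Soc. \textbf{37} (2024); arXiv:2202.00039.

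\bibitem{ms} V.~B.~Mehta and C.~S.~Seshadri, \emph{Moduli of vector bundles on curves with parabolic structures}, Math. Ann. \textbf{248} (1980), 205--239.

\end{thebibliography}

\end{document}
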